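\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\opt}{\mathit{opt}}
\newcommand{\Oracle}{\mathit{Oracle}}
\newcommand{\F}{\mathcal{F}}

\title{A Simple Oracle-Free Budget Feasible Mechanism\\
for Monotone Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer with a monotone submodular valuation and a fixed budget faces sellers
whose costs are private. She needs a truthful mechanism that buys a valuable set
of items and never pays more than the budget.

Jalaly and Tardos proved that in large markets any $r$ approximation algorithm
for the underlying optimization problem yields a deterministic mechanism with
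approximation ratio $1+r$, which gives $2.58$ in polynomial time. We give a
simpler proof by showing that the approximation algorithm is not needed. A single
greedy rule, with no parameters, runs in polynomial time and has ratio $2$. The
analysis is self-contained, and its main step, budget feasibility, consists of
applying the acceptance test of the mechanism twice to one set. The same idea
gives a short proof for the original mechanism of Jalaly and Tardos.
\end{abstract}

\section{Introduction}
In \emph{budget feasible mechanism design}, introduced by Singer \cite{Sin10}, a
buyer procures items from strategic sellers, and her budget limits what she pays
them, which may be well above their costs. When her valuation is submodular, it
is natural to buy greedily by marginal value per unit of cost. The difficulty is
to bound the payments, since a seller who raises his bid can change the rest of
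the greedy order.

The main theorem of Jalaly and Tardos \cite[Theorem 4.3]{JT17} concerns large
markets, where no single item has significant value. It states that, given an
oracle that approximates the optimum value within a factor $r\ge1$, there is a
deterministic, truthful and budget feasible mechanism with approximation ratio
$1+r$, which runs in polynomial time if the oracle does. With Sviridenko's
algorithm \cite{Svi04} as the oracle, the ratio is $1+\frac{e}{e-1}\approx2.58$.
We give a simpler proof of this theorem, with a stronger conclusion.

\paragraph{Our Model}
There is a set $A$ of sellers and a buyer with budget $B>0$. Seller $i$ owns one
indivisible item and has a private cost $c_i\ge0$. His utility is his payment,
less his cost if his item is bought. The buyer's valuation $v$ is public,
monotone and submodular, with $v(\emptyset)=0$, and is accessed by value queries.

A mechanism maps bids to a set $W$ of winners and to payments. It is
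\emph{truthful} if bidding the true cost is a dominant strategy,
\emph{individually rational} if winners are paid at least their bids, and
\emph{budget feasible} if the payments always add up to at most $B$. Its
approximation ratio is measured against
$\opt=\opt(A)=\max\{v(S): S\subseteq A,\ \sum_{i\in S}c_i\le B\}$.

\paragraph{Our Contribution}
Buying greedily up to value $\opt/2$ is known to be budget feasible
\cite{AGN14,JT17}, but $\opt$ is hard to compute. Jalaly and Tardos replace it by
the oracle's \emph{lower} bound, and recover part of the loss by intersecting
with a second mechanism. We replace it by \emph{upper} bounds, so there is no
loss to recover. Every set $T$ of sellers gives a standard upper bound on $\opt$.
We observe that to control the payments it is enough to stay below half of this
bound for polynomially many sets $T$, which the mechanism can check directly.
Table \ref{Tab:Summary} compares the guarantees.

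\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Det, LM & Det, LM, given an oracle & Rand\\
\hline
Jalaly and Tardos \cite{JT17} & $2.58$ & $1+r$ & $5$\\
\hline
This paper & $2$ & $2$ (oracle not used) & $4$\\
\hline
\end{tabular}
\caption{\small Ratios of polynomial time deterministic (Det) and randomized
(Rand) mechanisms. LM marks results for large markets. In the last column the
better ratio $3.796$ is known \cite{HL26}.}
\label{Tab:Summary}
\end{table}

\begin{itemize}
\item In Section \ref{Sec:Main} we obtain ratio $2$ in polynomial time. Since
$2\le1+r$, this gives the guarantee of \cite{JT17} for every $r$ at once. The
proof in \cite{JT17} analyzes two mechanisms and then their intersection,
balances two parameters, and relies on Sviridenko's theorem to reach $2.58$. It
bounds the payments by an item by item estimate of the cost of an optimal set,
followed by a case analysis (Lemmas 3.12 and 4.2 there). Our proof needs none of
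these steps, and the optimum does not appear in our bound on the payments.

\item In Section \ref{Sec:Application} we prove the theorem also in its literal
form, for the particular mechanism of \cite{JT17}. The bound on the payments is
again one chain of inequalities. Section \ref{Sec:Main} does not depend on this.
\end{itemize}

\paragraph{Related Work}
The greedy order, the plan of bounding each payment by a share of the budget
proportional to marginal value, and the random choice between the greedy set and
the best single item are due to Singer \cite{Sin10} and Chen, Gravin and Lu
\cite{CGL11}. For large markets, Anari, Goel and Nikzad \cite{AGN14} obtained
ratio $3$ in polynomial time and ratio $2$ in exponential time. Their exponential
time mechanism and its variant \textsc{Greedy-EOM} in \cite{JT17} are the closest
to ours. Giving each seller his own cutoff follows \textsc{Greedy-OM} of
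\cite{JT17}.

The upper bound we use (Lemma \ref{Lem:Upper}) is the usual first step in the
analysis of greedy algorithms \cite{NWF78,KMN99}. It also appears in the proof of
\cite[Lemma 3.2]{JT17}, and Leskovec et al.\ \cite{LKG07} use a bound of this
kind to certify the quality of a solution. For special valuations, Amanatidis,
Birmpas and Markakis \cite{ABM16} replace the optimum by the value of a linear
relaxation when deciding whether to buy the best single item. What we add is the
family of test sets in Section \ref{Sec:Main} and the resulting payment bound.

Without the large market assumption, clock auctions \cite{BGG22,HWHC23} have
improved on \cite{JT17}, reaching ratio $3.796$ deterministically and in linear
time \cite{HL26}. They are much faster than our mechanism, which makes $O(n^6)$
value queries for $n$ sellers, but their guarantees do not imply the bound $1+r$.
Anagnostides et al.\ \cite[Theorem 4.1]{ABL26} show by a different approach that
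there exist mechanisms with ratio $3$ in general and $2+o(1)$ in large markets.
We know that paper only in excerpts, and are not aware of a polynomial time
implementation of its mechanism with value queries. With this reservation, we
know of no earlier deterministic polynomial time mechanism with ratio $2$ in our
model, and of no proof of the bound $1+r$ other than the original one.

\section{Preliminaries}
\label{Sec:Prelims}
Write $v(i)=v(\{i\})$ and $m_i(T)=v(T\cup\{i\})-v(T)$. Submodularity says that
$m_i(T)$ does not increase as $T$ grows. Sellers who have $v(i)=0$ or bid more
than $B$ are rejected at the start, which does not change $\opt$. From now on $A$
is the set of the $n$ remaining sellers, and all bids lie in $[0,B]$. (If $n=0$,
nothing is bought.) Ties are always broken by a fixed priority that does not
depend on the bids.

\emph{The large market assumption.} Let $i^*$ maximize $v(i)$ over $A$. A market
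is $\theta$-large if $v(i^*)\le\theta\cdot\opt$. As in \cite{JT17}, the ratio in
large markets is the limit of the guarantee as $\theta\to0$.

An allocation rule is \emph{monotone} if a loser who raises his bid still loses.
The \emph{threshold payment} $p_i$ of a winner $i$ is the supremum of the bids
with which he wins, the other bids being fixed. Losers are paid nothing. Under
such a rule each seller faces a price that does not depend on his own bid, wins
by bidding below it, and loses by bidding above it. This gives the easy direction
of Myerson's characterization.

\begin{theorem}[\cite{Mye81}]\label{Thm:Myerson}
A monotone allocation rule with threshold payments is truthful and individually
rational.
\end{theorem}

The \emph{greedy order} is built by repeatedly appending the remaining seller $k$
with the largest ratio $m_k(T)/c_k$, where $T$ is the set of sellers placed so
far. We use the conventions $0/0=0$ and $x/0=\infty$ for $x>0$. We name the
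sellers so that the greedy order for the bids $c$ is $1,\dots,n$, and put
$S_i=\{1,\dots,i\}$ and $S_0=\emptyset$. For $T\subseteq A$ let
\[
\lambda(T)=B\cdot\max_{k\in A\setminus T}\frac{m_k(T)}{c_k},
\qquad\text{with }\lambda(A)=0 .
\]
This is the value that the whole budget would buy at the best rate available
after $T$.

\begin{lemma}\label{Lem:Upper}
For every $T\subseteq A$ we have $\opt\le v(T)+\lambda(T)$.
\end{lemma}
\begin{proof}
We may assume that $\lambda(T)$ is finite. For an optimal set $S^*$, monotonicity
and submodularity give
\[
v(S^*)-v(T)\le\sum_{k\in S^*\setminus T}m_k(T)
\le\frac{\lambda(T)}{B}\sum_{k\in S^*\setminus T}c_k\le\lambda(T).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem:Raise}
Let seller $i$ change his bid to a positive $b\ge c_i$, and let $P$ be the prefix
of the new greedy order that ends with $i$. Then $S_i\subseteq P$, the number
$\lambda(P)$ is the same for the old and the new bids, and
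\[
\lambda(P)\le\frac{B\,m_i(P\setminus\{i\})}{b}\le\frac{B\,m_i(S_{i-1})}{b}.
\]
\end{lemma}
\begin{proof}
The ratios of $i$ have not increased, so the first $i-1$ greedy choices are
unchanged, and $S_i\subseteq P$. As $i\in P$, his bid does not enter
$\lambda(P)$. Finally, $i$ was preferred to every $k\notin P$, so by
submodularity
$m_k(P)/c_k\le m_k(P\setminus\{i\})/c_k\le m_i(P\setminus\{i\})/b
\le m_i(S_{i-1})/b$.
\end{proof}

\section{A Simple 2 Approximation Mechanism for Large Markets}
\label{Sec:Main}
For two sellers $i$ and $j$, possibly equal, consider the following orders of
$A$. Put $i$ and $j$ in any positions. Then fill the other positions greedily
from left to right, each with the unplaced seller $k$ who maximizes $m_k(T)/c_k$,
where $T$ is the set of all sellers in earlier positions. There are at most $n^2$
such orders. Let $\F_{ij}=\F_{ji}$ be the family of their prefixes. The
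construction never reads the bids of $i$ and $j$, and it produces the greedy
order when they are put in their greedy positions. Hence:
\begin{equation}\label{Eq:Family}
\begin{minipage}{0.82\textwidth}
\emph{Whatever $i$ and $j$ bid, the family $\F_{ij}$ stays the same and contains
every prefix of the greedy order.}
\end{minipage}
\end{equation}
Our mechanism accepts seller $i$ if $v(S_i)$ is at most half of each upper bound
on $\opt$ given by these sets.

\begin{center}
\fbox{\begin{minipage}{0.85\textwidth}
\textsc{Greedy-UB}$(A,B)$ \quad (Greedy Upper Bound Mechanism)

\smallskip
Sort the sellers in the greedy order.

Return the set $W$ of all sellers $i$ such that
\begin{equation}\label{Eq:Test}
2v(S_i)\le v(T)+\lambda(T)\qquad\text{for all $j\in A$ and all $T\in\F_{ij}$.}
\end{equation}
\end{minipage}}
\end{center}

We begin with monotonicity and the approximation guarantee.

\begin{lemma}\label{Lem:Approx}
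\textsc{Greedy-UB} is monotone, and $\opt\le2v(W)+2v(i^*)$.
\end{lemma}
\begin{proof}
Suppose that $i$ raises his bid. By \eqref{Eq:Family}, he is tested against the
same sets $T$. The left side of \eqref{Eq:Test} does not decrease, by Lemma
\ref{Lem:Raise}, and the right side does not increase, by the definition of
$\lambda$. So a loser still loses.

If $W=A$, the bound is clear. Otherwise the first loser $k$ fails \eqref{Eq:Test}
for some $T$, and $S_{k-1}\subseteq W$. By Lemma \ref{Lem:Upper},
\[
\opt\le v(T)+\lambda(T)<2v(S_k)\le2v(W)+2v(i^*).\qedhere
\]
\end{proof}

We turn to the payments. The families are indexed by pairs so that any winner and
the last winner have both been tested against the set $P$ of Lemma
\ref{Lem:Raise}.

\begin{lemma}\label{Lem:Budget}
With threshold payments, \textsc{Greedy-UB} is budget feasible.
\end{lemma}
\begin{proof}
Assume $W\neq\emptyset$, and let $\ell$ be the last winner in the greedy order.
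Then $W\subseteq S_\ell$ and $v(S_\ell)>0$. Suppose that $i\in W$ still wins with
a positive bid $b\ge c_i$, and let $P$ be as in Lemma \ref{Lem:Raise}. By
\eqref{Eq:Family} we have $P\in\F_{i\ell}=\F_{\ell i}$. Apply \eqref{Eq:Test}
with $T=P$, first to $i$ under the new bids and then to $\ell$ under the old
bids:
\[
2v(P)\le v(P)+\lambda(P),\qquad\qquad 2v(S_\ell)\le v(P)+\lambda(P).
\]
The first inequality says that $v(P)\le\lambda(P)$, so the second gives
$v(S_\ell)\le\lambda(P)$. By Lemma \ref{Lem:Raise},
\begin{equation}\label{Eq:Share}
v(S_\ell)\le B\,m_i(S_{i-1})/b .
\end{equation}
This holds for every such $b$, so $p_i\le B\,m_i(S_{i-1})/v(S_\ell)$. Therefore
\[
\sum_{i\in W}p_i\le\frac{B}{v(S_\ell)}\sum_{i=1}^{\ell}m_i(S_{i-1})=B.\qedhere
\]
\end{proof}

Together, the two lemmas give the main theorem.

\begin{theorem}\label{Thm:Main}
With threshold payments, \textsc{Greedy-UB} is deterministic, truthful,
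individually rational and budget feasible, and runs in polynomial time. In a
$\theta$-large market with $\theta<1/2$ its approximation ratio is at most
$2/(1-2\theta)$. In large markets the ratio is thus at most $2$, and so at most
$1+r$ for every $r\ge1$.
\end{theorem}
\begin{proof}
All claims but the running time follow from Theorem \ref{Thm:Myerson} and Lemmas
\ref{Lem:Approx} and \ref{Lem:Budget}. The mechanism builds at most $n^4$ orders.
Building one of them, along with $v(T)+\lambda(T)$ for each of its prefixes $T$,
takes $O(n^2)$ value queries. The payments are computed in polynomial time at the
end of this section.
\end{proof}

For general markets we obtain in polynomial time the ratio $4$, for which
\cite{JT17} needs the exact optimum. This implies the randomized guarantees $5$,
$4r$ and $4r+1$ of that paper.

\begin{corollary}
Run \textsc{Greedy-UB} with probability $1/2$, and otherwise buy $i^*$ at price
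$B$. For each outcome of the coin this mechanism is truthful, individually
rational and budget feasible, and its expected value is at least $\opt/4$ in
every market.
\end{corollary}
\begin{proof}
The rule that selects $i^*$ is monotone and has threshold $B$. The expected value
is $(v(W)+v(i^*))/2$, which is at least $\opt/4$ by Lemma \ref{Lem:Approx}.
\end{proof}

To compute $p_i$, let $T_0,\dots,T_{n-1}$ be the prefixes of the greedy order of
$A\setminus\{i\}$. With a bid $b\in(0,B]$, seller $i$ comes directly after $T_t$
if and only if he is passed over in the first $t$ greedy steps and chosen in the
next one. He then wins if and only if he passes the tests \eqref{Eq:Test} with
$T_t\cup\{i\}$ in place of $S_i$. For fixed $t$, each of these polynomially many
conditions is either independent of $b$ or compares a ratio $m_i(T)/b$ with a
known number. Together they define an explicit interval of bids. The payment
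$p_i$ is the largest right endpoint of the nonempty intervals, or $0$ if all $n$
intervals are empty.

\section{Application to the Mechanism of Jalaly and Tardos}
\label{Sec:Application}
In \cite{JT17} the bound $1+r$ is stated for a specific mechanism,
\textsc{Deterministic-Large}$(\frac{r}{r+1},\frac1r)$. Evaluating the upper bound
at $P$ gives a short proof of that statement too. Let $\Oracle(A')$ be a number
that depends on the bids only through those of the sellers in $A'$, and satisfies
$\Oracle(A')\le\opt(A')\le r\cdot\Oracle(A')$. The mechanism selects the set $W$
of sellers $i$ who satisfy both
\[
\text{(a)}\quad r\,v(S_i)\le\frac{B\,m_i(S_{i-1})}{c_i}
\qquad\text{and}\qquad
\text{(b)}\quad(1+r)\,v(S_i)\le r\cdot\Oracle(A\setminus\{i\}).
\]
In \cite{JT17} test (a) stops at the first seller who fails it. This makes no
difference, since its left side does not decrease with $i$, and its right side,
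which equals $\lambda(S_{i-1})$, does not increase.

\begin{theorem}[{\cite[Theorem 4.3]{JT17}}]
With threshold payments this mechanism is truthful and budget feasible, and
$\opt\le(1+r)v(W)+(2+r)v(i^*)$. In large markets its ratio is thus at most $1+r$.
\end{theorem}
\begin{proof}
By Lemma \ref{Lem:Raise}, when $i$ raises his bid the left sides of (a) and (b)
do not decrease and the right sides do not increase. So the rule is monotone, and
Theorem \ref{Thm:Myerson} applies.

For the value, assume $W\ne A$ and let $k$ be the first loser. If $k$ fails (a),
then Lemma \ref{Lem:Upper} gives
$\opt\le v(S_{k-1})+\lambda(S_{k-1})<(1+r)v(S_k)$. If $k$ fails (b), then
$\opt-v(k)\le\opt(A\setminus\{k\})<(1+r)v(S_k)$. In both cases the bound follows
from $v(S_k)\le v(W)+v(i^*)$.

For the payments, take $\ell$, $i$, $b$ and $P$ as in the proof of Lemma
\ref{Lem:Budget}, and put $R=B\,m_i(S_{i-1})/b$. Lemma \ref{Lem:Raise} gives
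$\lambda(P)\le R$ and, combined with (a) for $i$ under the new bids,
$v(P)\le R/r$. Under the old bids, (b) for $\ell$ and Lemma \ref{Lem:Upper} give
\[
\Bigl(1+\frac1r\Bigr)v(S_\ell)\le\opt\le v(P)+\lambda(P)
\le\Bigl(1+\frac1r\Bigr)R .
\]
This is \eqref{Eq:Share}, so the payments add up to at most $B$ as before.
\end{proof}

\end{document}
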